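\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Tw}{\mathcal{T}\mathrm{w}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PicL}{\mathrm{Pic}^{\mathrm{loc}}_{\underline{R}}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
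\newcommand{\ol}{\overline}

\title{Differential refinements of twists\\ beyond split models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{On the results of the paper}

This paper classifies the differential refinements of a twist of an arbitrary commutative ring spectrum. It then asks whether the differential form model can be chosen so that every twist has exactly one refinement.

We work in the framework of Bunke and Nikolaus \cite{BN}. A \emph{real model} of a commutative ring spectrum $R$ is a real commutative differential graded algebra (CDGA) $A$ with an equivalence $c:R\wedge H\R\simeq HA$ of commutative $H\R$-algebras. Put $\hat R=(R,A,c)$ and $\Omega A=\Omega\otimes\underline A$. A differential twist on a manifold $M$ is a triple $(E,\cM,d)$. Here $E\in\PicL(M)$ is a topological twist, $\cM$ is an invertible, $K$-flat and weakly locally constant sheaf of DG-$\Omega A$-modules, and $d:E\wedge H\R\simeq H\cM$ is an equivalence of $H\Omega A$-modules. We write $\Rf_A(E)$ for the fibre over $E$ of the forgetful map
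\begin{equation}\label{forget}
\Tw_{\hat R}(M)\longrightarrow \PicL(M).
\end{equation}

\begin{definition}
A real model $A$ is \emph{adequate} if $\Rf_A(E)$ is non-empty and connected for every manifold $M$ and every $R$-twist $E$ on $M$.
\end{definition}

For an adequate model, \eqref{forget} is bijective on $\pi_0$. Twisted differential cohomology is then defined for every topological twist, and depends up to isomorphism only on that twist.

The main results of \cite{BN} assume that $A$ is \emph{split}, which means $dA^{-1}=0$. In that case \eqref{forget} is injective on $\pi_0$ \cite[Thm.~7.1]{BN}. A twist on a connected manifold then lies in the image if and only if its realified fibre is represented by a strictly invertible $K$-flat DG-module \cite[Thm.~8.1]{BN}. This condition is verified there when the fibre is a shift of $R$. Over a non-connective rational ring spectrum, invertible modules can be much less accessible \cite{Ma}. The framework has since been used and extended, for example in \cite{GS} and \cite{FSS}, but we know of no later improvement of these two theorems.

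We prove the following.
\begin{enumerate}
\item For \emph{every} real model $A$, the set $\pi_0\Rf_A(E)$ is the set of isomorphism classes of lifts of a line bundle along a surjection $A^\flat\to\ol A$ of ordinary graded rings (Theorem \ref{class}).
\item Every split model is adequate, so the condition in \cite[Thm.~8.1]{BN} always holds. It is even enough that $dA^{-1}$ consists of nilpotent elements. Moreover, \emph{every} $R$ has a real model for which all twists admit refinements (Theorem \ref{exist}).
\item If $\pi_0(R)\otimes\R$ has at most countably many idempotents, then $R$ has an adequate real model (Theorem \ref{main}). This covers all $R$ for which $\pi_0(R)\otimes\Q$ is countable or Noetherian, including spectra with no split model.
\item The hypothesis in 3.\ cannot be omitted. There is a connective $R$ such that, for $M=S^1$, no real model makes \eqref{forget} bijective on $\pi_0$ (Theorem \ref{counter}).
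\end{enumerate}
We do not determine the least number of idempotents in an example as in 4.

The paper has three parts and an appendix. The first part proves the classification. Its algebraic core is a strictification result for invertible modules over unbounded CDGAs; for derived Picard groups of connective DG-rings compare \cite{Ye}. The injectivity half develops the nilpotence argument of \cite[Sec.~7]{BN}. The second part constructs models. It uses Henselization, Tate's adjunction of variables \cite{Ta}, and the ideas behind Cox rings and Jouanolou's device. The third part contains the examples. The counterexample rests on a non-vanishing tensor product of the kind found by Aoki \cite{Ao} and Zelich \cite{Ze} in their work on descendability. The variant we need is proved in the appendix.

\subsection{The case of Laurent polynomials}\label{intro2}

Let $R=\Sigma^\infty_+\Z$, so that $\pi_*(R)\otimes\R=\R[t^{\pm1}]$. Here are three real models, with $w$ in degree $-1$ and the other generators in degree $0$:
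\[
A_1=\R[t^{\pm1}],\qquad A_2=\big(\R[t,t',w],\ dw=tt'-1\big),\qquad A_3=\big(\R[t^{\pm1},s^{\pm1},w],\ dw=s-1\big).
\]
The first is adequate. The second has too few units: the twist on $S^1$ with holonomy $t$ has no refinement. The third has too many: the trivial twist on $S^1$ has infinitely many refinements (Example \ref{laurent}).

Henselization supplies enough units and invertible modules for existence, but in general too many for uniqueness. The work in Theorem \ref{main} consists in supplying exactly the right ones.

\bigskip
\noindent\textbf{Conventions.} Complexes are cohomologically graded and may be unbounded. The symbol $\sharp$ forgets the differential. The derived category of a CDGA $D$ is $\bD(D)$; we identify it with the homotopy category of $HD$-modules. Manifolds are second countable and finite-dimensional, and $\cO$ is the sheaf of smooth real functions. A \emph{line} over a graded ring is an invertible graded module. Statement numbers in \cite{BN} refer to the arXiv version of June 2014.

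\part{Differential twists via line bundles}

\section{Invertible DG-modules}

Let $D$ be a CDGA over $\Q$ and let $J_D\subseteq D^\sharp$ be the ideal generated by the odd elements. Every finitely generated subideal of $J_D$ is nilpotent.

\begin{definition}
We put $D^\flat:=D^\sharp/J_D$. The map $D^{\mathrm{odd}}\to D^\flat$, $\beta\mapsto d\beta$, is linear over the even part of $D$, so its image $I_D$ is an ideal. We put $\ol D:=D^\flat/I_D$. For a module $X$ we write $X^\flat$ and $\ol X$ for the base changes to these rings.
\end{definition}

Both rings are concentrated in even degrees. The projection $D\to\ol D$ is a map of CDGAs for the zero differential on $\ol D$. Lines are finitely generated and projective, and idempotent matrices lift modulo $J_D$. Hence every line over $D^\flat$ lifts to a line over $D^\sharp$. A DG-module $X$ is invertible if and only if $X^\sharp$ is a line.

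\begin{lemma}\label{idem}
Every idempotent $\epsilon\in\ol D{}^0$ is the image of an idempotent of $H^0(D)$.
\end{lemma}
\begin{proof}
Lift $2\epsilon-1$ to $y\in D^0$. Then $y^2=z+j$ with $z\in1+dD^{-1}$ and $j\in J_D$. In $D[1/z]$ the unit $y'=y(1+j/z)^{-1/2}$ has square $z$, so it is closed. Its class in $H^0(D[1/z])=H^0(D)$ has square $1$ and maps to $2\epsilon-1$.
\end{proof}

\begin{lemma}\label{formal}
Let $S$ be a CDGA concentrated in even degrees and let $L\in\bD(S)$ be invertible. Then $H^*(L)$ is a line and $L\cong H^*(L)$.
\end{lemma}
\begin{proof}
First let $S$ be graded local, with maximal homogeneous ideal $\mathfrak m$. Being compact, $L$ is a retract in $\bD(S)$ of a $K$-projective module $F$ with $F^\sharp$ finitely generated and free. After splitting off contractible summands we have $dF\subseteq\mathfrak mF$. Let the chain map $e$ represent $F\to L\to F$. Modulo $\mathfrak m$ it is an idempotent of rank one, because $L\Lo_SS/\mathfrak m$ is invertible. After a shift, the image of this idempotent is even.

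Let $\chi\in S^0[x]$ be the characteristic polynomial of $e$ on $F^{\mathrm{odd}}$. It is a power of $x$ modulo $\mathfrak m$. So the chain map $q=e\chi(e)$ is congruent to $e$. It vanishes on $F^{\mathrm{odd}}$ by Cayley--Hamilton, and therefore $dq=qd=0$. Choose a homogeneous $v\in F$ and a homogeneous linear form $\varphi$ with $\varphi(ev)\notin\mathfrak m$. Then $qv$ and $\varphi q$ are closed, and $\varphi(qeqv)$ is a unit. Thus a shift of $S$ is a retract of $L$. Since $\mathrm{End}(L)=S^0$ is local, $L$ is this shift.

For general $S$ it follows that the K\"unneth map $H^*(L)\otimes_SH^*(L^{-1})\to S$ is an isomorphism at every homogeneous prime. So $H^*(L)$ is a line. It is projective, hence it maps quasi-isomorphically to $L$.
\end{proof}

For an invertible object $L\in\bD(D)$ we obtain a line over $\ol D$,
\[
\ell(L):=H^*(L\Lo_D\ol D).
\]
By the lemma, $\ell$ is compatible with tensor products and base change. If $X$ is an invertible $K$-flat DG-module, then $\ell(X)=\ol X$: the differential of $\ol X$ vanishes because $\mathrm{End}(\ol X)=\ol D$ is even.

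\begin{prop}[Strictification]\label{strict}
Let $L\in\bD(D)$ be invertible, let $\Lambda$ be a line over $D^\flat$, and let $\alpha:\ell(L)\to\ol\Lambda$ be an isomorphism. Then there are an invertible $K$-projective DG-module $X$ with $X^\flat=\Lambda$ and an isomorphism $L\to X$ in $\bD(D)$ which induces $\alpha$.
\end{prop}
\begin{proof}
The Picard space of a commutative ring spectrum commutes with filtered colimits \cite[Sec.~2]{MS}, and lines are finitely presented. So $L$, $\Lambda$ and $\alpha$ are defined over a finitely generated sub-CDGA, and we may assume that $J:=J_D$ is nilpotent. Lift $\Lambda$ to a line $\tilde\Lambda$ over $D^\sharp$, and represent $L$ by a semifree module $P$.

Fix an infinite cardinal $\kappa$ bounding the number of generators of $P$. Call a graded module \emph{big} if it is free on $\kappa$ generators in each degree. By the Eilenberg swindle, the sum of a big module and a projective module with at most $\kappa$ generators is big. Let $G$ be the contractible DG-module with basis $v_j,dv_j$, where there are $\kappa$ elements $v_j$ in each degree.

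By Lemma \ref{formal}, $\alpha$ extends to a decomposition of $\ol P$ into $\ol\Lambda$ and a contractible module. The latter has the form $V\oplus dV$ with $V\cong dV$ projective. After replacing $P$ by $P\oplus G$ we therefore have an isomorphism of DG-modules
\[
\ol\phi:\ol\Lambda\oplus\ol G\to\ol P
\]
which induces $\alpha^{-1}$.

We next lift $\ol\phi$ as a map of graded modules. Both $\tilde\Lambda\oplus G^\sharp$ and $P^\sharp$ are big. So $\ol\phi$ differs from a liftable isomorphism by an automorphism $g$ of a big $\ol D$-module. Add countably many copies of $G$ to both sides. This replaces $g$ by
\[
g\oplus1\oplus1\oplus\cdots=(g\oplus g^{-1}\oplus g\oplus\cdots)\circ(1\oplus g\oplus g^{-1}\oplus\cdots).
\]
By the Whitehead lemma $g\oplus g^{-1}$ is a product of elementary block matrices, and these lift to automorphisms over $D^\sharp$. We may thus assume that $\ol\phi$ lifts to an isomorphism $\phi:\tilde\Lambda\oplus G^\sharp\to P^\sharp$.

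The element $\phi(dv_j)-d\phi(v_j)$ vanishes in $\ol P$. Modulo $JP$ it is therefore a finite sum $\sum_id\beta_{ji}\cdot p_{ji}$ with $\beta_{ji}$ odd. Define $\phi'$ to agree with $\phi$ on $\tilde\Lambda$, and put
\[
\phi'(v_j)=\phi(v_j)+\sum_i\beta_{ji}p_{ji},\qquad \phi'(dv_j)=d\phi'(v_j).
\]
Then $\phi'\equiv\phi$ modulo the nilpotent ideal $J$, so $\phi'$ is an isomorphism. Its restriction to $G$ is a chain map. Put $X=P/\phi'(G)$. Then $X^\sharp\cong\tilde\Lambda$. The projection $P\to X$ is a graded split surjection with contractible kernel, hence a homotopy equivalence. It induces $\alpha$.
\end{proof}

\section{Classification of differential refinements of twists}

Fix any real model $A$ of $R$ and a manifold $M$. We have
\[
(\Omega A)^\flat=\cO\otimes A^\flat,\qquad \ol{\Omega A}=\cO\otimes\ol A.
\]
The analogous formulas hold for the CDGAs $\Omega_x\otimes A$ and $\Omega(U)\otimes A$, where $U$ is a ball. An \emph{$S$-line bundle} on $M$, for $S=A^\flat$ or $S=\ol A$, is an invertible sheaf of graded $\cO\otimes S$-modules.

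Let $E$ be an $R$-twist on $M$. The values of the locally constant sheaf $E\wedge H\R$ on balls are invertible objects of $\bD(A)$. Applying $\ell$ gives a local system $\ell(E)$ of lines over $\ol A$.

\begin{definition}
We put $\ol E:=\cO\otimes\ell(E)$. A \emph{lift} of $\ol E$ is an $A^\flat$-line bundle $\Lambda$ together with an isomorphism $\alpha:\ol E\to\ol\Lambda$.
\end{definition}

\begin{theorem}\label{class}
The assignment $(\cM,d)\mapsto\cM^\flat$ induces a bijection from $\pi_0\Rf_A(E)$ to the set of isomorphism classes of lifts of $\ol E$.
\end{theorem}

The proof follows three lemmas. We first explain how $\cM^\flat$ is a lift. In \cite{BN} the sheaf $\cM$ is defined on all manifolds over $M$. We form $\cM^\flat$ and $\ol\cM$ from its restriction to the open subsets of $M$. The differential of $\ol\cM$ is zero. So for every ball $U$ the projection $\cM\to\ol\cM$ induces a map $\ell(\cM(U))\to\ol\cM(U)$. Composing with $\ell(d)$ and extending $\cO$-linearly, we get $\alpha:\ol E\to\ol\cM$.

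\begin{lemma}
The map $\alpha$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $x\in U$, $D=\Omega_x\otimes A$ and $L=\cM(U)$. The maps $A\to D$ and $L\to\cM_x$ are quasi-isomorphisms, so $\cM_x\simeq D\Lo_AL$. Testing on skyscraper sheaves shows that $\cM_x$ is $K$-flat. Hence $\ol\cM_x=\ell(\cM_x)=\cO_x\otimes\ell(L)$.
\end{proof}

\begin{lemma}\label{full}
Let $(\cM,d)$ and $(\cM',d')$ be refinements of $E$. Every isomorphism of lifts $\phi:\cM^\flat\to\cM'^\flat$ is induced by an equivalence in $\Rf_A(E)$.
\end{lemma}
\begin{proof}
Put $\cH=\cM'\otimes\cM^{-1}$. Chain maps $\cM\to\cM'$ are the elements of $Z^0(\cH(M))$. Homotopy classes of module maps $H\cM\to H\cM'$ are the elements of $H^0(\cH(M))$; see \cite[Lemmas 7.3, 7.4]{BN}, where splitness is not assumed. Let the cycle $f$ represent $d'\circ d^{-1}$. By the construction of $\alpha$ we have $\ol f=\ol\phi$.

A surjection of sheaves of $\cO$-modules is surjective on global sections. So $\phi$ lifts to a section $s\in\cH^0(M)$. It is a basis of $\cH^\sharp$, since the stalks of $J_{\Omega A}$ are nil ideals. Write $f=as$. Then $a$ maps to $1$ in $\cO\otimes\ol A$. The map $\Omega A^{-1}\to\cO\otimes I_A^0$, $\beta\mapsto d\beta$, is an $\cO$-linear surjection. Hence there is a global $\beta$ with $a+d\beta\equiv1$ modulo $J_{\Omega A}$.

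The cycle $f'=f+d(\beta s)$ satisfies $f'^\flat=\phi$. It is therefore a basis of $\cH^\sharp$, that is, an isomorphism $\cM\to\cM'$. It still represents $d'\circ d^{-1}$.
\end{proof}

\begin{lemma}\label{local}
Near each point of $M$, every lift $(\Lambda,\alpha)$ of $\ol E$ comes from a refinement.
\end{lemma}
\begin{proof}
Invertible sheaves of modules are locally finitely presented. So on a small ball $U$ the lift comes from a line over $\cO(U)\otimes A^\flat$ and an isomorphism over $\cO(U)\otimes\ol A$. Let the semifree $A$-module $L$ represent $(E\wedge H\R)(U)$. Apply Proposition \ref{strict} to $D=\Omega(U)\otimes A$ and $D\otimes_AL$. We get an invertible DG-module $X$ and a chain homotopy equivalence $D\otimes_AL\to X$.

The sheaf $\cM=\Omega A\otimes_DX$ on manifolds over $U$ is invertible and chain homotopy equivalent to $\Omega A\otimes_AL$. Thus it is $K$-flat and weakly locally constant, and the same holds for its inverse. The homotopy equivalence provides $d$, and the associated lift is $(\Lambda,\alpha)$.
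\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Injectivity follows from Lemma \ref{full}. For surjectivity fix a lift, and call an open set \emph{good} if the restriction of the lift to it comes from a refinement. The spaces $\Rf_A(E_{|U})$ form a sheaf in $U$. So open subsets and disjoint unions of good sets are good. The union of two good sets is good as well, because Lemma \ref{full} provides the gluing equivalence on their intersection.

By Lemma \ref{local} the good sets cover $M$. This cover has a refinement consisting of $\dim M+1$ families of pairwise disjoint open sets. Hence $M$ is good.
\end{proof}

\part{De Rham models}

\section{Existence of differential refinements}

Call a CDGA $A$ \emph{Henselian} if $(Z^0(A),dA^{-1})$ is a Henselian pair. For any $A$ let $Z^h$ be the Henselization of this pair, and put $A^h:=A\otimes_{Z^0(A)}Z^h$. The ring $Z^h$ is flat over $Z^0(A)$ and has the same quotient by $dA^{-1}$. So $A^h$ is Henselian, and $A\to A^h$ is a quasi-isomorphism.

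\begin{theorem}\label{exist}
Let $A$ be a real model of $R$.
\begin{enumerate}
\item If $A$ is Henselian, then every $R$-twist on every manifold has a differential refinement. In particular this holds for $A^h$, whatever $R$ and $A$ are.
\item If all elements of $dA^{-1}$ are nilpotent, for instance if $A$ is split, then $A$ is adequate.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{hensel}
Let $A$ be Henselian. Then every line over $\ol A$ lifts to $A^\flat$, and the homomorphism $(A^{\flat,0})^\times\to(\ol A{}^0)^\times$ has a homomorphic section.
\end{lemma}
\begin{proof}
We use Gabber's criterion \cite[Tag 09XI]{St}. A pair $(S,I)$ is Henselian if and only if $1+I$ consists of units and every polynomial $x^n(x-1)+a_nx^n+\dots+a_0$ with $n\ge1$ and $a_i\in I$ has a root in $1+I$. These conditions depend only on the non-unital ring $I$, and they pass to its quotients. Hence $(A^{\flat,0},I_A^0)$ is Henselian. It follows that the map on units is surjective with divisible kernel $1+I_A^0$, so it splits.

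A line over $\ol A$ is the image of a degree zero idempotent of rank one on a graded free module of some rank $n\ge2$. Lift the idempotent to a degree zero endomorphism $e$ over $A^\flat$. The characteristic polynomial of $e$ lies in $A^{\flat,0}[x]$ and reduces to $x^{n-1}(x-1)$. It factors accordingly as $\psi(x)(x-\lambda)$. By Cayley--Hamilton, $\psi(e)/\psi(\lambda)$ is an idempotent lifting the given one. Its rank is one, because $I_A^0$ contains no non-zero idempotent.
\end{proof}

The next lemma reduces adequacy to algebra.

\begin{lemma}\label{crit}
A real model $A$ is adequate if it has the following properties.
\begin{enumerate}
\item[(a)] For every invertible $L\in\bD(A)$ the line $\ell(L)$ lifts to $A^\flat$.
\item[(b)] Every unit of $A^{\flat,0}$ which maps to $1$ in $\ol A$ is unipotent.
\item[(c)] If $\cO_x$ is a ring of smooth germs and $\Lambda$ is a line over $\cO_x\otimes A^\flat$, then every basis of $\ol\Lambda$ of degree zero lifts to a basis of $\Lambda$ of degree zero.
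\end{enumerate}
\end{lemma}
\begin{proof}
By (a), lifts of $\ol E$ exist locally. By (c), applied to $\Lambda'\otimes\Lambda^{-1}$, any two lifts are locally isomorphic. So they form a gerbe. By (b) its band is $1+\cO\otimes\mathfrak n$, where $\mathfrak n$ is the set of nilpotent elements of $I_A^0$. The logarithm identifies the band with the fine sheaf $\cO\otimes\mathfrak n$, whose $H^1$ and $H^2$ vanish. Hence there is exactly one global lift up to isomorphism, and Theorem \ref{class} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
1. We may assume that $M$ is connected. The local system $\ell(E)$ is given by a line over $\ol A$ and a homomorphism $\pi_1(M)\to(\ol A{}^0)^\times$. Both lift by Lemma \ref{hensel}. So $\ol E$ has a lift, and we apply Theorem \ref{class}.

2. Here $A$ is Henselian, which gives (a). The ideal $I_A^0$ is nil, which gives (b). For (c), lift the basis and its dual to elements $s\in\Lambda$ and $s'\in\Lambda^{-1}$ of degree zero. Then $ss'\in1+\cO_x\otimes I_A^0$ is a unit, so $s$ is a basis.
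\end{proof}

\section{Models with unique differential refinements}

\begin{theorem}\label{main}
Let $R$ be a commutative ring spectrum such that $\pi_0(R)\otimes\R$ has at most countably many idempotents. Then $R$ has an adequate real model. For this model
\[
\pi_0\Tw_{\hat R}(M)\to\pi_0\PicL(M)
\]
is an isomorphism for every manifold $M$.
\end{theorem}

\begin{remark}
The hypothesis holds if $\pi_0(R)\otimes\Q$ is countable, since $\pi_0(R)\otimes\R$ is then a countable union of finitely generated algebras. It also holds if $\pi_0(R)\otimes\Q$ is Noetherian. Indeed, modulo nilpotents this ring embeds into a finite product of fields $F$. All idempotents of $F\otimes_\Q\R$ lie in $F_0\otimes_\Q\R$, where $F_0$ is the algebraic closure of $\Q$ in $F$, because $F/F_0$ is a regular extension.
\end{remark}

The idea of the proof is to change $A^\flat$ while keeping $\ol A$ fixed up to polynomial variables. Proposition \ref{cut} says which changes are possible. Proposition \ref{units} provides a ring with exactly the required units. To treat lines and units together we use an additional grading.

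Let $\Gamma$ be a free abelian group, whose elements we call \emph{weights}. In this section, rings and CDGAs are real and graded by $\Gamma\times\Z$. Differentials preserve weights, and a \emph{graded ring} is concentrated in even degrees. The part of weight $\gamma$ is denoted by a subscript $(\gamma)$.

\begin{definition}
A \emph{smooth presentation} of a graded ring is a presentation $P/(f_\alpha)$ of the following kind. The ring $P$ is polynomial on a set of homogeneous variables, and the $f_\alpha$ are homogeneous. At every prime containing all $f_\alpha$, their K\"ahler differentials are linearly independent over the residue field.
\end{definition}

Smooth presentations are preserved by tensor products. They are also preserved by transfinite compositions of two operations: adjoining a homogeneous variable, and dividing by a homogeneous element $f$ whose K\"ahler differential vanishes at no prime containing $f$. Inverting a homogeneous element is such a composition.

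\begin{prop}\label{cut}
Let $B$ be a CDGA such that $B^\sharp$ is a free graded commutative algebra. Let $P/(f_\alpha)$ be a smooth presentation, let $C=P/(f_\alpha^{k_\alpha})$ with $k_\alpha\geq1$, and let $C\to\ol B$ be a graded homomorphism. Then there is a quasi-isomorphism $B\to B'$ such that $B'^\flat\to\ol{B'}$ is the induced map
\[
(C\otimes B^\flat)[v_\alpha]\longrightarrow\ol B[v_\alpha]
\]
for a family of even variables $v_\alpha$.
\end{prop}
\begin{proof}
For each variable $t$ of $P$ choose a homogeneous $g_t\in B$ lifting the image of $t$. Form the contractible free extension $B_1=B[w_t,dw_t]$ with $w_t$ odd, and identify $t$ with $g_t+dw_t$. Then $B_1^\flat=P\otimes B^\flat$ and $\ol{B_1}=\ol B$. As $f_\alpha^{k_\alpha}$ vanishes in $\ol{B_1}$, there are homogeneous odd elements $\beta_\alpha\in B_1$ with
\[
F_\alpha:=d\beta_\alpha\equiv f_\alpha^{k_\alpha}\pmod{J_{B_1}}.
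\]
Put $B'=(B_1/(F_\alpha))[v_\alpha]$ with $dv_\alpha=\beta_\alpha$. The rings $B'^\flat$ and $\ol{B'}$ are as stated.

Let $B_1[y_\alpha]$ be the free extension with $dy_\alpha=F_\alpha$. We claim that
\begin{equation}\label{koszul}
B_1[y_\alpha]\to B_1/(F_\alpha),\qquad y_\alpha\mapsto0,
\end{equation}
is a quasi-isomorphism. Granting this, adjoin $v_\alpha$ with $dv_\alpha=\beta_\alpha-y_\alpha$. A semifree extension preserves quasi-isomorphisms, so $B_1[y_\alpha,v_\alpha]\to B'$ is one. Its source is the contractible extension $B_1[v_\alpha,dv_\alpha]$ of $B_1$, and the proposition follows.

To prove the claim, let $\Xi$ be the multiplicative set of those elements of $1+dB_1^{-1}$ of weight zero which become units in $B_1/(F_\alpha)$. Inverting $\Xi$ does not change the cohomology of either side of \eqref{koszul}. By a filtered colimit argument, it suffices to show that for every finite set $\Sigma$ of indices the Koszul complex of $(F_\alpha)_{\alpha\in\Sigma}$ on $B_1^\sharp[\Xi^{-1}]$ has no higher homology.

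Let $\mathfrak a\subseteq P$ be generated by the $f_\alpha$ with $\alpha\in\Sigma$ and by the $|\Sigma|\times|\Sigma|$ minors of their Jacobian matrix. By assumption, $\mathfrak a$ and all the $f_\alpha^{k_\alpha}$ together generate the unit ideal. So some $a\in\mathfrak a$ of weight and degree zero maps to $1$ in $C$. By the Jacobian criterion, at each prime of $P[1/a]$ the sequence $(f_\alpha^{k_\alpha})_{\alpha\in\Sigma}$ either is regular or contains a unit. Its Koszul complex over $P[1/a]$ therefore has no higher homology.

Filter $B_1^\sharp[1/a]$ by the powers of the ideal generated by the finitely many odd variables occurring in the $F_\alpha$, $\alpha\in\Sigma$. This filtration is finite. Its quotients are free over $P[1/a]$, and $F_\alpha$ acts on them as $f_\alpha^{k_\alpha}$. Hence the Koszul complex of $(F_\alpha)_{\alpha\in\Sigma}$ on $B_1^\sharp[1/a]$ has no higher homology.

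Finally, $a$ maps to $1$ in $\ol{B_1}$. So it is congruent modulo $J_{B_1}$ to some $z\in1+dB_1^{-1}$ of weight zero. In $B_1/(F_\alpha)$ the element $z-1$ is nilpotent, so $z\in\Xi$. Since $B_1^\sharp[1/a]=B_1^\sharp[1/z]$, the claim follows.
\end{proof}

Now let $S$ be a reduced graded ring, and let $K\subseteq S$ be the subring of elements algebraic over $\R$. It lies in weight and degree zero by Lemma \ref{homog}, and it is a filtered union of finite products of copies of $\R$ and $\C$. The space $\Spec K$ is profinite. We identify its closed and open subsets with the idempotents of $S$.

For a $K$-algebra $T$ and $b\in\Spec K$, the stalk $T_b$ is the colimit of the rings $\epsilon T$ over $\epsilon\ni b$. The field $k=K_b$ is $\R$ or $\C$, and it consists of all algebraic elements of $S_b$. By Lemma \ref{homog} every unit of $S_b$ is homogeneous. For a group $k^\times\subseteq V\subseteq S_b^\times$ put
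\[
k\langle V\rangle:=k\otimes_{\Z[k^\times]}\Z[V].
\]
This graded ring maps to $S_b$. The group $V/k^\times$ is torsion free. So $k\langle V\rangle$ is a filtered union of Laurent polynomial rings over $k$, and its group of units is $V$.

\begin{prop}\label{units}
Suppose that $S$ has at most countably many idempotents. Then there is a map $T\to S$ of graded $K$-algebras such that $T$ has a smooth presentation and each $T_b$ is a polynomial ring over $k\langle S_b^\times\rangle$, compatibly with the maps to $S_b$.
\end{prop}
\begin{proof}
First, $K$ has a smooth presentation. For each element of $K$ adjoin to $\R$ a root of its separable minimal polynomial. The resulting ring surjects onto $K$, and the kernel is generated by idempotents. Now invert all idempotents which map to $1$.

Suppose that $T\to S$ has a smooth presentation and that each $T_b$ is a polynomial ring over some $k\langle V_b\rangle$. Let $\epsilon\in K$ be an idempotent and $u$ a homogeneous unit of $\epsilon S$. Let $V_b'$ be generated by $V_b$ and $u$ if $b\in\epsilon$, and put $V_b'=V_b$ otherwise. We shall extend the presentation to one of a ring $T'\to S$ such that $T_b'$ is a polynomial ring over $T_b\otimes_{k\langle V_b\rangle}k\langle V'_b\rangle$. Starting from $K$ and running transfinitely through all pairs $(\epsilon,u)$ then proves the proposition.

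To \emph{impose $f=0$ over an idempotent $\delta$} means to adjoin a variable $s$ of the same weight and degree as $f$, mapping to $0\in S$, and to divide by $\delta f+(1-\delta)s$. On stalks in $\delta$ this divides by $f$ and adjoins a variable. The other stalks are unchanged.

Adjoin variables $t,t'$ mapping to $u,u^{-1}\in\epsilon S$, and impose $tt'-1=0$ over $\epsilon$. Let $O$ be the set of $b\in\epsilon$ such that a positive power of $u$ lies in $V_b$. Every $b\in O$ has a neighbourhood $\delta\subseteq\epsilon$ such that some $\delta u^n$, $n\geq1$, is the image of a homogeneous unit $w$ of $\delta T$. There are only countably many idempotents. Hence $O$ is a \emph{disjoint} union of such sets $\delta_j$, with data $n_j,w_j$. Impose $t^{n_j}-w_j=0$ over $\delta_j$ for every $j$. The presentation stays smooth, because the $\delta_j$ are disjoint and $n_jt^{n_j-1}$ is a unit over $\delta_j$. Finally invert all idempotents of weight and degree zero which map to $1\in S$. This defines $T'$.

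For $b\notin O$ the stalk has the required form before the last step. It is a domain, so the last step does not change it. Let $b\in\delta_j$, let $m$ be the order of $u$ modulo $V_b$, and put $w=u^m\in V_b$. Then $n_j=mr$ for some $r$, and $w_j=w^r$ in $T_b$. The ring
\[
T_b[t]/(t^m-w)=T_b\otimes_{k\langle V_b\rangle}k\langle V'_b\rangle
\]
is a domain and a direct factor of $T_b[t]/(t^{mr}-w^r)$, and the map to $S_b$ factors through it. Its idempotent spreads to a neighbourhood of $b$, and extends by $1$ to an idempotent mapping to $1\in S$. So the last step selects exactly this factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a weight graded algebra.} Choose a Henselian real model $A_0$. Call an invertible $Y\in\bD(A_0)$ even if $\ell(Y)$ is concentrated in even degrees. The parity decomposition of a line is given by an idempotent. So by Lemma \ref{idem} every invertible object has the form
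\begin{equation}\label{parity}
\epsilon Y\oplus(1-\epsilon)Y[1]
\end{equation}
with $Y$ even and $\epsilon\in H^0(A_0)$ idempotent.

Let $\Gamma$ be free on the set of isomorphism classes $\gamma$ of even objects. By Lemma \ref{hensel} and Proposition \ref{strict}, each $\gamma$ is represented by an invertible $K$-projective module $X_\gamma$ with $X_\gamma^\flat$ even. The symmetry of $X_\gamma\otimes X_\gamma$ has square $1$ and is congruent to $1$ modulo $J_{A_0}$, so it is the identity. Hence $\bigoplus_{n\in\Z}X_\gamma^{\otimes n}$ is a CDGA.

Take the tensor product of these algebras over $A_0$, graded by $\Gamma$. Choose a quasi-isomorphism to it from a CDGA $B$ with $B^\sharp$ free. Then $B_{(0)}$ is a real model of $R$, and $B_{(\gamma)}$ represents $X_\gamma$. The product
\begin{equation}\label{product}
B_{(\gamma)}\Lo_{B_{(0)}}B_{(-\gamma)}\to B_{(0)}
\end{equation}
is an isomorphism. So some cycle in $B_{(\gamma)}\cdot B_{(-\gamma)}$ is cohomologous to $1$. Its image in $\ol B$ defines a graded homomorphism
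\[
Q_\gamma:=\R[x_1,\dots,x_n,y_1,\dots,y_n]\big/\big(\textstyle\sum_ix_iy_i-1\big)\longrightarrow\ol B,
\]
with $x_i$ of weight $\gamma$ and $y_i$ of weight $-\gamma$. Adding zero terms, we arrange $n\geq2$.

\medskip
\emph{Step 2: the model.} Put $S=\ol B_{\red}$. Its idempotents have weight and degree zero, and they lift to $\ol B$. The proof of Lemma \ref{idem}, carried out in weight zero, shows that they come from idempotents of $\pi_0(R)\otimes\R$. So Proposition \ref{units} provides $T\to S$.

Choose a smooth presentation of $T\otimes\bigotimes_\gamma Q_\gamma$. Lift the images of its variables from $S$ to homogeneous elements of $\ol B$. For every homogeneous nilpotent $\nu\in\ol B$, add a variable $t_\nu\mapsto\nu$ and the relation $t_\nu$. In the resulting smooth presentation $P/(f_\alpha)$, every $f_\alpha$ maps to a nilpotent element of $\ol B$. For suitable $k_\alpha$ we thus get a map $C=P/(f_\alpha^{k_\alpha})\to\ol B$. Let $B\to B'$ be given by Proposition \ref{cut}, and put
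\[
A:=B'_{(0)},\qquad W:=B'^\flat,\qquad \ol W:=\ol{B'}.
\]
Then $A$ is a real model of $R$.

Each element $\sum_i x_iy_i$ is a unit of $A$, being $1$ modulo nilpotents. Hence for every $\mu\in\Gamma$ we can write $1$ as a sum of products of even elements of weights $\mu$ and $-\mu$. Inserting such a sum shows that $(J_{B'})_{(0)}=J_A$. Therefore
\[
A^\flat=W_{(0)},\qquad\ol A=\ol W_{(0)}.
\]
It also follows that $W_{(\mu)}$ is a line over $A^\flat$ with reduction $\ol W_{(\mu)}$.

We have $\ol W_{\red}=S[v_\alpha]$. Modulo a nil ideal, $W$ is a polynomial ring over $T\otimes\bigotimes_\gamma Q_\gamma$. Each stalk of the latter polynomial ring over $\Spec K$ is a filtered union of rings $k[Y]$ as in Lemma \ref{pic}. In particular this ring is reduced, so it is $W_{\red}$. We deduce three facts.
\begin{enumerate}
\item[(i)] The map $W_{\red}^\times\to\ol W{}_{\red}^\times=S^\times$ is bijective. Indeed, it is so on stalks, by Proposition \ref{units} and Lemma \ref{pic}.
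\item[(ii)] Every invertible $\cO_x\otimes W$-module is free, if we ignore gradings. We may check this over $\cO_x\otimes W_{\red}$. There it holds on stalks by Lemma \ref{pic}, hence on a finite partition of $\Spec K$, hence globally.
\item[(iii)] The map $(\cO_x\otimes W)^\times\to(\cO_x\otimes\ol W)^\times$ is surjective. By Lemma \ref{family}, a unit of $\cO_x\otimes\ol W_{\red}$ is the product of a unit of $S$ and a unit of $\cO_x\otimes K$. Both factors lift to $\cO_x\otimes W_{\red}$. The remaining error lifts too, because the $t_\nu$ ensure that the nilradical of $W$ surjects onto that of $\ol W$.
\end{enumerate}

\emph{Step 3: the conditions of Lemma \ref{crit}.} Condition (b) follows from (i).

For (a), consider the maps of lines $\ell(B'_{(\pm\gamma)})\to\ol W_{(\pm\gamma)}$ induced by the projection. By \eqref{product} their tensor product is the identity of $\ol A$, so both are isomorphisms. Thus $W_{(\gamma)}$ lifts $\ell(B'_{(\gamma)})$. The idempotents of $\ol A$ lift to $A^\flat$, since $K\subseteq W_{\red}$. In view of \eqref{parity}, this proves (a).

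For (c), use the given basis to identify $\ol\Lambda$ with $\cO_x\otimes\ol A$. By (ii) and (iii), the module $\Lambda\otimes_{A^\flat}W$ has a generator $s$ which maps to $1\in\cO_x\otimes\ol W$. Apply Lemma \ref{homog} over the reduced ring $\cO_x\otimes W_{\red}$. The idempotents $\epsilon_g$ with $g\neq0$ map to zero in $\cO_x\otimes\ol W_{\red}$. They vanish, by (i) applied to the values of $1-2\epsilon_g$. So the component of $s$ of weight and degree zero is again a generator. It is the required basis of $\Lambda$.
\end{proof}

\part{Examples}

\section{Dependence on the real model}

\begin{example}\label{laurent}
We verify the claims of Section \ref{intro2}. They show that neither of the two theorems of \cite{BN} holds for arbitrary models.

We have $A_2^\flat=\R[t,t']$ and $\ol{A_2}=\R[t^{\pm1}]$. Let $E$ be the twist on $S^1$ with fibre $R$ and holonomy $t$. By Lemma \ref{pic} a lift of $\ol E$ is locally free, and its transition functions lie in $(\cO\otimes\R[t,t'])^\times=\cO^\times$. So its square is trivial. Then the flat bundle with holonomy $t^2$ is smoothly trivial, which gives a smooth path of units from $1$ to $t^2$. This contradicts Lemma \ref{family}. Hence $E$ has no refinement, although its fibre satisfies the condition of \cite[Thm.~8.1]{BN}.

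For $A_3$, the flat $A_3^\flat$-line bundles on $S^1$ with holonomy $s^n$, $n\in\Z$, are lifts of the trivial bundle. By Lemma \ref{family} they are pairwise non-isomorphic even as line bundles. So \eqref{forget} has infinite kernel on $\pi_0$.
\end{example}

\begin{example}
Let $R$ be given by $\Q[x,y,w_1,w_2]$, with $x,y$ in degree $0$, $dw_1=x^2$ and $dw_2=xy$. The cycle $yw_1-xw_2$ generates $H^{-1}\cong\Q[y]$. It represents the Massey product $\langle x,x,y\rangle$ up to sign, and it does not lie in the indeterminacy $(x,y)H^{-1}$. This remains true over $\R$. In a split CDGA every defined triple Massey product of degree zero classes contains zero. So $R$ has no split model. It has an adequate one by Theorem \ref{main}.
\end{example}

\section{A ring spectrum without adequate models}

\begin{theorem}\label{counter}
There is a connective rational commutative ring spectrum $R$ such that
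\[
\pi_0\Tw_{\hat R}(S^1)\to\pi_0\PicL(S^1)
\]
is not bijective for any real model of $R$.
\end{theorem}

We first derive a consequence of bijectivity which does not mention the model. Idempotents are ordered by $e\le e'$ if $ee'=e$.

\begin{prop}\label{obstr}
Suppose that the map in Theorem \ref{counter} is bijective for some real model $A$ of a commutative ring spectrum $R$. Let $\cE$ be a non-empty set of idempotents of $\pi_0(R)$ in which every countable subset has an upper bound. Let $x\in\pi_0(R)$ be such that $1+x$ is a unit and $ex=0$ for all $e\in\cE$. Then there is an $n\geq1$ with the following property. If $X$ is an $R\wedge H\R$-module in which every homotopy class is fixed by some $e\in\cE$, then $x^nf=0$ for every module map $f:X\to R\wedge H\R$.
\end{prop}
\begin{proof}
By injectivity, $\cM\cong\Omega A$ for every differential twist $(E,\cM,d)$ on $S^1$ with $E$ trivial. We use this twice.

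\emph{Every closed unit $g\in A^0$ cohomologous to $1$ is algebraic over $\R$.} Let $\cM$ be obtained from the locally constant sheaf of free $A$-modules of rank one with holonomy $g$. Then $H\cM$ is trivial, so $\cM$ refines the trivial twist and has a basis. The part of this basis of form degree zero gives a smooth path $u(t)$ of units of $A^0$ with $u(1)=g^{\pm1}u(0)$. Now apply Lemma \ref{family}.

\emph{Every $u\in\pi_0(R)^\times$ is represented by a closed unit of $A$.} By surjectivity, the twist with fibre $R$ and holonomy $u$ has a refinement $\cM$. The projection $(-1,2)\to\R/\Z=S^1$ factors through a null-homotopic smooth map $S^1\to S^1$. So the pull-back of $\cM$ to $(-1,2)$ has a closed basis of degree zero. Its values at $0$ and $1$ are closed bases of the same fibre. Their ratio is a closed unit representing $u^{\pm1}$.

The idempotents $\epsilon\in dA^{-1}$ form a directed set, and each $\epsilon A$ is acyclic. Let $A'$ be the colimit of the factors $(1-\epsilon)A$. It is quasi-isomorphic to $A$, inherits the two properties above, and has no non-zero exact idempotent. If $g\in A'^0$ is a closed unit cohomologous to $1$, the finite-dimensional algebra $\R[g]$ therefore has only the local factor at $g=1$. So $g$ is unipotent.

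For $e\in\cE$ represent $2e-1$ by a closed unit $g$. Then $g^2$ is unipotent, and $g(g^2)^{-1/2}$ is a closed involution. So $e$ is represented by an idempotent $\tilde e\in A'$. If $e\le e'$, then $\tilde e(1-\tilde e')$ is exact, hence zero. Represent $1+x$ by a closed unit $1+z$. Each $1+\tilde ez$ is a closed unit cohomologous to $1$, so $\tilde ez$ is nilpotent. The orders of nilpotence are bounded: otherwise they would be unbounded on a countable subset of $\cE$, which has an upper bound. So there is an $n$ with $z^n\mathfrak a=0$, where $\mathfrak a=\bigcup_e\tilde eA'$.

Regard $X$ as an object of $\bD(A')$. The cohomology of $X\Lo_{A'}A'/\mathfrak a$ is the colimit of the groups $(1-e)H^*(X)$, which is zero. Hence every map $X\to A'/\mathfrak a$ vanishes. So $f$ factors through $\mathfrak a\to A'$, and $z^nf=0$.
\end{proof}

We now construct the example. For an infinite cardinal $\kappa$ let $K_\kappa$ be the $\Q$-algebra with basis $1$ and $e_\alpha$, $\alpha<\kappa$, where $e_\alpha e_\beta=e_{\min(\alpha,\beta)}$. Let $I_\kappa$ be the ideal spanned by the $e_\alpha$. Let $N_\kappa$ be the complex
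\[
\bigoplus_{\alpha<\kappa}K_\kappa e_\alpha\xrightarrow{\ \mathrm{sum}\ }K_\kappa
\]
in degrees $-1$ and $0$, and let $\eta_\kappa:I_\kappa\to N_\kappa$ be the inclusion into degree $0$. For $\kappa=\aleph_{2i}$ we write $K_i,I_i,N_i,\eta_i$.

\begin{proof}[Proof of Theorem \ref{counter}]
Regard $K_i\oplus N_i$ as a CDGA with $N_i\cdot N_i=0$, and let $x_i$ be the element $1\in N_i^0$. Put
\[
B_n=\bigotimes_{i=1}^n(K_i\oplus N_i),\qquad B=\prod_{n\geq1}B_n,\qquad R=HB.
\]
Let $x\in B$ have the components $x_1+\dots+x_n$. These are nilpotent, so $1+x$ is a unit. Let $\cE$ consist of the idempotents whose $n$th component has the form $e_{\alpha_1}\otimes\dots\otimes e_{\alpha_n}$ for each $n$. The cardinals $\aleph_{2i}$ have uncountable cofinality, so countable subsets of $\cE$ have upper bounds. Each $e_\alpha x_i$ is a boundary, so $ex=0$ in $\pi_0(R)$ for all $e\in\cE$.

Suppose that some real model gives a bijection, and take $n$ from Proposition \ref{obstr}. Extend scalars to $\R$. Let $X$ be the ideal generated by $I_1\otimes\dots\otimes I_n$ in the direct factor $B_n$ of $B$. Each element of $X$ is fixed by some $e\in\cE$. So multiplication by
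\[
(x_1+\dots+x_n)^n=n!\,x_1\cdots x_n
\]
is the zero map $X\to B_n$ in $\bD(B_n)$. Restrict scalars to $K_1\otimes\dots\otimes K_n$, restrict the map to $I_1\otimes\dots\otimes I_n$, and project to the summand $N_1\otimes\dots\otimes N_n$. We find that $\eta_1\otimes\dots\otimes\eta_n$ vanishes in the derived category. This contradicts Lemma \ref{nonzero}.
\end{proof}

\appendix
\part{Appendix}

\section{Technical facts about units and lines}

The first lemma is a smooth variant of Rosenlicht's lemma on units.

\begin{lemma}\label{family}
Let $S$ be a commutative real algebra, $U$ a connected manifold, and $u$ a unit of $\cO(U)\otimes S$. Then $u(y)/u(x)$ is algebraic over $\R$ for all $x,y\in U$.
\end{lemma}
\begin{proof}
We may assume that $u(x)=1$ and that $S$ is finitely generated. Since $S$ then has finitely many minimal primes, we may assume that it is a domain. All values of $u$ and $u^{-1}$ lie in a finite-dimensional subspace $V\subseteq S$. Let $v$ be a valuation of the fraction field which is trivial on $\R$. It takes finitely many values on $V$, and the sets $\{v\geq c\}$ are linear subspaces. So $v(u(y))$ and $-v(u(y))$ are both upper semicontinuous in $y$. Hence $v(u(y))$ is constant, and equal to $0$. An element lying in all these valuation rings is algebraic over $\R$.
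\end{proof}

\begin{lemma}\label{homog}
Let $S$ be a reduced commutative real algebra graded by a torsion free abelian group $G$. Its algebraic elements have degree zero. Let $s=\sum_g s_g$ generate the ungraded module underlying an invertible $G$-graded module, and let $s'=\sum_g s'_g$ be the dual generator. Then the elements $\epsilon_g=s_gs'_{-g}$ are orthogonal idempotents with sum $1$, and $\epsilon_gs=s_g$.
\end{lemma}
\begin{proof}
Choose a total order on $G$. The minimal primes of $S$ are homogeneous, and all assertions can be checked modulo them. So let $S$ be a domain. Comparing highest and lowest terms shows that algebraic elements have degree zero, and that $ss'=1$ forces $s$ and $s'$ to be homogeneous.
\end{proof}

\begin{lemma}\label{pic}
Let $k$ be $\R$ or $\C$. Let $Y$ be a finite product over $k$ of a split torus, an affine space, and quadrics $\sum_{i=1}^nx_iy_i=1$ with $n\geq2$. Then $k[Y]$ is a domain, its units are constants times characters of the torus, and $\Pic(\cO_x\otimes_\R k[Y])=0$.
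\end{lemma}
\begin{proof}
The ring $O=\cO_x\otimes_\R k$ is reduced and local. It is Henselian by the implicit function theorem. Joris' theorem says that a real or complex valued function is smooth if its square and its cube are smooth \cite{Jo}. See \cite{Th} for the complex valued formulation; the case of several variables follows by testing on smooth curves \cite{Bo}. So $O$ is seminormal: if $b^3=c^2$, then $c/b$, extended by zero, is a smooth germ with square $b$ and cube $c$. For a seminormal Henselian local ring $O$, the theorems of Swan \cite{Sw} and Weibel \cite{We} give
\[
\Pic\big(O[t_1^{\pm1},\dots,t_p^{\pm1},z_1,\dots,z_q]\big)=0.
\]

Let $\sigma$ run through the choices of one coordinate $x_i$ in each quadric factor, and let $Y_\sigma$ be the locus where the chosen coordinates are invertible. These sets cover $Y$. Every finite intersection of them is a product of a split torus and an affine space. In particular $Y$ is integral. The units on such an intersection, over $k$ or over $O$, are constants times monomials in the torus coordinates and the inverted $x_i$. Comparing two choices with no common coordinate gives the assertion on units.

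A line bundle on $Y\times_k\Spec O$ is trivial over each $Y_\sigma$. Its cocycle is the product of a cocycle with values in the fixed group $O^\times\cdot\{\text{characters}\}$ and of cocycles $x_i^{n(\sigma,\tau)}$, one for each coordinate $x_i$. The nerve of the cover is a simplex. So the first factor is a coboundary, and $n(\sigma,\tau)=m(\sigma)-m(\tau)$ for some integers $m(\sigma)$. We have $n(\sigma,\tau)=0$ if neither $\sigma$ nor $\tau$ contains $x_i$. Thus we may take $m(\sigma)=0$ for all $\sigma$ not containing $x_i$. Then $x_i^{m(\sigma)}$ is a unit on $Y_\sigma$ for every $\sigma$, so the remaining factors are coboundaries too.
\end{proof}

\section{A non-vanishing tensor product}

The following lemma is in the spirit of the non-vanishing products of \cite{Ao} and \cite{Ze}. We use chains of idempotents indexed by ordinals because Proposition \ref{obstr} requires upper bounds for countable sets. All scalars are extended to $\R$.

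\begin{lemma}\label{nonzero}
For every $n$, the map $\eta_1\otimes\dots\otimes\eta_n$ is non-zero in $\bD(K_1\otimes\dots\otimes K_n)$.
\end{lemma}
\begin{proof}
By induction, starting from the identity of $\R$, it suffices to prove the following. Let $\phi:X\to Y$ be non-zero in $\bD(K')$, where $K'$ and $X$ have dimension at most an infinite cardinal $\mu$. Put $\kappa=\mu^{++}$. Then $\eta_\kappa\otimes\phi\neq0$ in $\bD(K_\kappa\otimes K')$.

Write $K=K_\kappa$ and $I=I_\kappa$, and let $\iota:I\to K$ be the inclusion. We may assume that $X$ is semifree on at most $\mu$ generators. Suppose that $\eta_\kappa\otimes\phi=0$. Then $\iota\otimes\phi$ lifts in the derived category to a map
\[
s:I\otimes X\to\bigoplus_{\beta<\kappa}Ke_\beta\otimes Y.
\]
For $\gamma<\kappa$ the module $Ke_\gamma\otimes X$ is a summand of a semifree module on at most $\mu$ generators. So the restriction of $s$ to it factors through the sum over a set $\Sigma_\gamma\subseteq\kappa$ with $|\Sigma_\gamma|\leq\mu$.

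For $\alpha<\kappa$ consider the character $K\to\R$ which sends $e_\beta$ to $1$ if $\beta\geq\alpha$ and to $0$ otherwise. It is flat, since $K$ is a filtered union of finite products of fields. Base change of $s$ along it gives a map
\[
s_\alpha:X\to\bigoplus_{\beta\geq\alpha}Y\subseteq\bigoplus_{\beta<\kappa}Y
\]
in $\bD(K')$. Its composite with the sum map is $\phi$, so $s_\alpha\neq0$. Let $p_\Sigma$ denote the projection onto the summands indexed by $\Sigma\subseteq\kappa$. Then
\[
p_{[\alpha,\kappa)}s_\alpha=s_\alpha,\qquad p_{\Sigma_\gamma}s_\alpha=s_\alpha\quad\text{for all }\gamma\geq\alpha.
\]

Since $\kappa$ is regular and larger than $\mu^+$, there is a strictly increasing sequence $(\alpha_j)_{j<\mu^+}$ with $\Sigma_{\alpha_j}\subseteq[0,\alpha_{j+1})$, and it has an upper bound $\gamma<\kappa$. The set $\Sigma_\gamma$ misses one of the $\mu^+$ disjoint intervals $[\alpha_j,\alpha_{j+1})$. For this $j$ we get
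\[
s_{\alpha_j}=p_{\Sigma_\gamma}\,p_{[\alpha_j,\kappa)}\,p_{\Sigma_{\alpha_j}}\,s_{\alpha_j}=0,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{FSS}

\bibitem[Ao]{Ao} K.~Aoki, \emph{On cohomology of locally profinite sets}, arXiv:2411.05995.

\bibitem[Bo]{Bo} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. 20 (1967), 249--268.

\bibitem[BN]{BN} U.~Bunke and T.~Nikolaus, \emph{Twisted differential cohomology}, Algebr. Geom. Topol. 19 (2019), 1631--1710; arXiv:1406.3231.

\bibitem[FSS]{FSS} D.~Fiorenza, H.~Sati and U.~Schreiber, \emph{The character map in (twisted differential) non-abelian cohomology}, arXiv:2009.11909.

\bibitem[GS]{GS} D.~Grady and H.~Sati, \emph{Twisted differential generalized cohomology theories and their Atiyah--Hirzebruch spectral sequence}, arXiv:1711.06650.

\bibitem[Jo]{Jo} H.~Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. 39 (1982), 269--277.

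\bibitem[Ma]{Ma} A.~Mathew, \emph{Residue fields for a class of rational $\mathbf E_\infty$-rings and applications}, arXiv:1406.4947.

\bibitem[MS]{MS} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016), 3133--3217.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Sw]{Sw} R.~G.~Swan, \emph{On seminormality}, J. Algebra 67 (1980), 210--229.

\bibitem[Ta]{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\bibitem[Th]{Th} V.~Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math. 75 (2020).

\bibitem[We]{We} C.~A.~Weibel, \emph{Pic is a contracted functor}, Invent. Math. 103 (1991), 351--377.

\bibitem[Ye]{Ye} A.~Yekutieli, \emph{Duality and tilting for commutative DG rings}, arXiv:1312.6411.

\bibitem[Ze]{Ze} I.~Zelich, \emph{Faithfully flat ring maps are not descendable}, arXiv:2405.08124.

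\end{thebibliography}
\end{document}
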